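\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Random walks without ellipticity]{Harnack inequalities and heat kernel estimates for random walks without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be an arbitrary symmetric Markov kernel on a quasi-geodesic, locally doubling metric measure space. For every walk dimension $\beta\ge2$ we prove the equivalence of:
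\begin{enumerate}
\item two-sided (sub-)Gaussian bounds for $P^n$, up to an exponentially small $L^2$ error;
\item a parabolic Harnack inequality with such an error, together with volume doubling and exponential decay of long jumps;
\item volume doubling, a Poincar\'e inequality, a capacity bound, exponential decay of long jumps, and one global comparison of Dirichlet forms.
\end{enumerate}
No iterate of $P$ needs to have a density, and the order of the error in (1) is optimal. For bounded range, the errors can be dropped exactly when some iterate has a bounded density. This removes the ellipticity and laziness hypotheses from a theorem of Murugan and Saloff-Coste and answers their question on sub-Gaussian estimates.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines which symmetric Markov chains on a metric measure space have Gaussian or sub-Gaussian transition probabilities. The answer, Theorem \ref{t-main}, has two parts:
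\begin{enumerate}
\item volume doubling, a Poincar\'e inequality and a capacity bound, which concern only the space;
\item a lower bound on the Dirichlet form and a bound on long jumps, which concern the chain.
\end{enumerate}
All of these conditions are necessary. The chain may be purely atomic on a continuous space.

\subsection{Diffusions and random walks}
On manifolds, Grigor'yan \cite{G91} and Saloff-Coste \cite{SC} showed that Gaussian bounds and the parabolic Harnack inequality are each equivalent to volume doubling plus a Poincar\'e inequality. Delmotte \cite{De} did the same for graphs. Murugan and Saloff-Coste \cite[Theorem 9.10]{MS} extended this to discrete time chains on unbounded quasi-geodesic spaces. They assume that the chain has a symmetric density with
\begin{equation}\label{e-compat}
c\,\frac{\one_{B(x,h)}(y)}{V(x,h)}\le p_1(x,y)\le C\,\frac{\one_{B(x,h')}(y)}{V(x,h')},\qquad p_2\ge\alpha p_1 .
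\end{equation}
On a continuous space this excludes Metropolis chains, which have an atom, and all other chains with singular steps. In \cite[Section 10.2]{MS} they ask for a characterization of sub-Gaussian estimates in their setting.

For graphs and for diffusions, sub-Gaussian estimates were characterized in \cite{BB,BBK} by means of a cutoff Sobolev inequality. Eriksson-Bique \cite{EB} recently replaced that inequality by a capacity bound, for local Dirichlet forms. On graphs without uniform ellipticity, Gaussian upper bounds are known under moment conditions or with correction terms \cite{ADS,KR}. For certain singular walks with a group symmetry, harmonic analysis gives local limit theorems at very small scales \cite{Va,LV,Ko}. I know of no earlier characterization that allows singular kernels, even on $\mathbb R^n$.

\subsection{Main results}
Let $(M,d)$ be a separable metric space with a Borel measure $\mu$. Balls are closed, and $V(x,r)=\mu(B(x,r))\in(0,\infty)$. We make two standing assumptions, for some $b<1$.
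\begin{itemize}
\item The space is quasi-$b$-geodesic: any $x,y$ are joined by a chain with steps at most $b$ and total length at most $Cd(x,y)$.
\item For each $r\ge(1-b)/4$ we have $V(x,2r)\le C_rV(x,r)$ for all $x$.
\end{itemize}
The spaces of \cite{MS} qualify, with their scale $h>b$ as the unit of length. The diameter may be finite.

Let $P$ be any Markov kernel such that $\mu(dx)P(x,dy)$ is symmetric, and fix $\beta\ge2$. We write $\|\cdot\|$ for the $L^2(\mu)$ norm and the associated operator norm, $f_S$ for the mean of $f$ on $S$, and
\[
\Var(f;S)=\int_S(f-f_S)^2d\mu,\qquad
\D(f;S)=\int_S\int_{B(y,1)}\frac{(f(y)-f(z))^2}{V(y,1)}\,\mu(dz)\,\mu(dy).
\]
Put $\D(f)=\D(f;M)$. The conditions on the space are required for all balls $B=B(x,r)$ with $r\ge1$.
\begin{itemize}
\item[(VD)] $\mu(2B)\le C\mu(B)$.
\item[(PI)] $\Var(f;B)\le Cr^\beta\D(f;\kappa B)$ for all $f\in L^2_{\rm loc}$, with a fixed $\kappa\ge1$.
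\item[(Cap)] Some $\varphi:M\to[0,1]$ equals $1$ on $B$, vanishes off $2B$, and has $\D(\varphi)\le C\mu(B)r^{-\beta}$.
\end{itemize}
When $\beta=2$, Lipschitz cutoffs show that (VD) implies (Cap). The conditions on the chain are as follows.
\begin{itemize}
\item[(Ell)] $\D(f)\le C(\|f\|^2-\|Pf\|^2)$ for all $f\in L^2$.
\item[(Tail)] $\|\one_{A'}P\one_A\|\le Ce^{-c\,d(A,A')}$ for all Borel sets $A,A'$.
\end{itemize}
Both follow at once from \eqref{e-compat}. Set
\[
\Phi(R,n)=\min\big\{R,\ (R^\beta/n)^{1/(\beta-1)}\big\}.
\]

\begin{definition}
We say that (HK) holds if there are $c,C>0$ with the following property. Let $n\ge1$, $r=n^{1/\beta}$, $x,y\in M$ and $d=d(x,y)$. Then all non-negative $f,g\in L^2$ supported in $B(x,r)$ and $B(y,r)$, respectively, satisfy
\begin{align}
\ip{P^nf}g&\le \frac{Ce^{-c\Phi(d,n)}}{V(x,r)}\|f\|_1\|g\|_1+Ce^{-c(r+d)}\|f\|\|g\|,\label{e-up}\\
\ip{P^nf}g&\ge \frac{ce^{-C\Phi(d,n)}}{V(x,r)}\|f\|_1\|g\|_1-Ce^{-c(r+d)}\|f\|\|g\|.\label{e-low}
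\end{align}
\end{definition}

Thus, for large $n$ and $d\le\varepsilon n$, the usual two-sided bounds hold for the kernel averaged over \emph{any} two subsets of these balls of relative measure at least $e^{-\varepsilon(r+d)}$. Here $\varepsilon>0$ is a small constant.

\begin{definition}\label{d-phi}
We say that (PHI) holds if there are $c,C,r_0>0$ and $K\ge1$ with the following property. Let $r\ge r_0$, and let $u_j:M\to[0,\infty)$, $0\le j\le4r^\beta$, be caloric in $B(x,Kr)$, meaning that $u_{j+1}=Pu_j$ a.e.\ there. Then for all integers $k\in[r^\beta/2,r^\beta]$ and $l\in[2r^\beta,4r^\beta]$, and all probability densities $f,g$ on $B(x,r/2)$,
\begin{equation}\label{e-phi}
\ip{u_k}f\le C\ip{u_l}g+Ce^{-cr}(\|f\|+\|g\|)\max_j\|e^{-c\,d(x,\cdot)}u_j\|.
\end{equation}
\end{definition}

\begin{theorem}\label{t-main}
For every symmetric Markov kernel $P$, the following are equivalent:
\begin{enumerate}
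\item[(a)] {\rm(PHI), (VD)} and {\rm(Tail)};
\item[(b)] {\rm(HK)};
\item[(c)] {\rm(VD), (PI), (Cap), (Ell)} and {\rm(Tail)}.
\end{enumerate}
\end{theorem}

For bounded range we also determine when the errors can be dropped.

\begin{theorem}\label{t-point}
Suppose that $P(x,B(x,h'))=1$ for some $h'$ and all $x$. The following are equivalent.
\begin{enumerate}
\item[(a$'$)] Definition \ref{d-phi} holds with \eqref{e-phi} replaced by
\[
\operatorname*{ess\,sup}_{B(x,r/2)}u_k\le C\operatorname*{ess\,inf}_{B(x,r/2)}u_l .
\]
\item[(b$'$)] For some $n_0$ and all $n\ge n_0$, $P^n$ has a density such that, for a.e.\ $(x,y)$,
\[
\frac{ce^{-C\Phi(d(x,y),n)}}{V(x,n^{1/\beta})}\one_{\{d(x,y)\le cn\}}\le p_n(x,y)\le\frac{Ce^{-c\Phi(d(x,y),n)}}{V(x,n^{1/\beta})}.
\]
\item[(c$'$)] {\rm(VD), (PI), (Cap), (Ell)} hold, and some iterate $P^m$ has a density $p_m(x,y)\le H/V(x,1)$ a.e., with $H\ge2$.
\end{enumerate}
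Under {\rm(c$'$)} one can take $n_0=C(m+\log H)^\beta$, with all constants in {\rm(b$'$)} independent of $m$ and $H$.
\end{theorem}

For $\beta=2$ and kernels satisfying \eqref{e-compat}, this is the theorem of \cite{MS}, up to the routine passage to all points and to small $n$. For general $\beta$ it answers their question; see Remark \ref{r-qi}. The two quantitative features of these theorems cannot be improved.

\begin{prop}\label{p-sharp}
For every $\beta\ge2$ there is a chain of bounded range satisfying {\rm(c)} for which \eqref{e-up} fails, whatever the constants, if $e^{-c(r+d)}$ is replaced by $e^{-\omega(r+d)}$ with $\omega(t)/t\to\infty$. The order $(\log H)^\beta$ in Theorem \ref{t-point} is also optimal.
\end{prop}

\subsection{Guide to the paper}
Section \ref{s-geo} contains preliminaries. Sections \ref{s-dg}--\ref{s-low} assume (c) and prove (b). Section \ref{s-phi} completes the proof of Theorem \ref{t-main}, Section \ref{s-point} proves Theorem \ref{t-point}, and Section \ref{s-ex} gives examples.

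There are two main difficulties. First, no ultracontractive bound is available, so Nash's method must be run with a remainder (Section \ref{s-up}). Second, (Ell) is global and does not imply a Poincar\'e inequality for the chain on balls. Section \ref{s-pos} extracts a sufficient local substitute from it. Borrowed ideas are credited where they are used. The letters $c,C$ denote positive constants that depend only on the hypotheses in force and may change from line to line.

\section{Metric geometry and Dirichlet forms}\label{s-geo}

In this section we assume (VD). There is then $\nu>0$ with
\begin{equation}\label{e-vd}
V(x,R)\le C(R/s)^\nu V(y,s)\qquad\text{for }(1-b)/4\le s\le R,\quad d(x,y)\le R.
\end{equation}
An $s$-net is a maximal $s$-separated set. For $s\ge(1-b)/2$, the balls of radius $s$ centered on it form a cover, and their $t$-dilates, $t\ge1$, have overlap at most $Ct^\nu$. We also use the chain lemma \cite[Lemma 2.6]{MS}: for every $\rho\ge b$, any $x,y$ are joined by at most $\lceil Cd(x,y)/\rho\rceil$ steps of length at most $\rho$.

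For a symmetric Markov kernel $T$ put $J_T(dy,dz)=\mu(dy)T(y,dz)$ and
\[
\E_T(f;S)=\tfrac12\iint_{S\times S}(f(y)-f(z))^2\,dJ_T,\qquad \E_T(f)=\E_T(f;M).
\]
Let $Q=P^2$, so that (Ell) reads $\D\le C\E_Q$. Condition (Tail) passes from $P$ to $Q$: split the intermediate position according to whether it lies within $d(A,A')/2$ of $A$.

Put $\bar f(y)=f_{B(y,1)}$, and let $S^1$ be the closed $1$-neighborhood of $S$. By Jensen's inequality and Fubini's theorem,
\begin{equation}\label{e-triv}
\int_S(f-\bar f)^2d\mu\le\D(f;S),\qquad \D(f;S)\le C\int_{S^1}f^2d\mu .
\end{equation}

\begin{lemma}\label{l-crude}
Let $B=B(x,s)$ with $s\ge1$, and let $T$ satisfy {\rm(Tail)}.
\begin{enumerate}
\item[(i)] $\Var(f;B)+\mu(B)\sup_{y,z\in B}|\bar f(y)-\bar f(z)|^2\le Cs^C\D(f;CB)$.
\item[(ii)] $\E_T(f;B)\le C\D(f;CB)$. In particular $\E_T\le C\D$.
\item[(iii)] The function $T\one_{(2B)^c}$ has $L^2(B)$ norm at most $Ce^{-cs}\mu(B)^{1/2}$.
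\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a=(1-b)/2$ and $d(y,z)\le b$. Each point of $B(y,a)$ is within distance $1$ of each point of $B(z,a)$. So the mean of $(f(y')-f(z'))^2$ over $B(y,a)\times B(z,a)$ is at most $C\D(f;B(y,a))/V(y,1)$. This controls $\Var(f;B(y,a))$ and the difference of the means on the two balls.

Join $x$ to $y\in B$ by at most $Cs$ steps of length at most $b$. With \eqref{e-vd} we get
\[
|f_{B(y,a)}-f_{B(x,a)}|^2\le Cs^C\D(f;CB)/\mu(B).
\]
Summing over an $a$-net of $B$ bounds the variance. The variance bound on $2B$ then bounds the oscillation of $\bar f$.

(ii) By \eqref{e-triv}, $\E_T(f-\bar f;B)\le2\D(f;B)$. Let $\{z_i\}$ be a $1$-net of $B$ and $t_{ij}=1+d(z_i,z_j)$. By (Tail) and \eqref{e-vd}, the set $B(z_i,1)\times B(z_j,1)$ has $J_T$-measure at most $Ce^{-ct_{ij}}V(z_i,1)$. So by (i),
\[
\E_T(\bar f;B)\le C\sum_{i,j}e^{-ct_{ij}}t_{ij}^C\,\D(f;B(z_i,Ct_{ij}))\le C\D(f;CB).
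\]
In the last step, the number of $j$ with $t_{ij}\le t$ and the overlap of the balls $B(z_i,Ct)$ are polynomial in $t$.

(iii) Apply (Tail) to the indicators of the annuli $2^{j+1}B\setminus2^jB$, $j\ge1$, and sum.
\end{proof}

\begin{lemma}[Partition of unity]\label{l-pu}
Assume also {\rm(Cap)}, and let $\sigma:M\to[1,\infty)$ be $(100\kappa)^{-1}$-Lipschitz. There are balls $B_i=B(x_i,\sigma_i)$, $\sigma_i=\sigma(x_i)$, that cover $M$ and have the following properties. Write $j\sim i$ if $2B_j$ meets $2B_i$.
\begin{enumerate}
\item[(i)] The balls $6\kappa B_i$ have bounded overlap. If $j\sim i$, then $\sigma_j\le1.05\,\sigma_i$ and $B_j\subset6B_i$.
\item[(ii)] For any reals $(a_i)$ there is a function $W$ that on each $2B_i$ is a pointwise convex combination of $\{a_j:j\sim i\}$, and satisfies
\[
\D(W;B_i)\le C\mu(B_i)\sigma_i^{-\beta}\max_{j\sim i}|a_j-a_i|^2 .
\]
\end{enumerate}
\end{lemma}

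\begin{proof}
Take a maximal set $\{x_i\}$ with $d(x_i,x_j)>\min(\sigma_i,\sigma_j)$ for $i\ne j$. The balls $B_i$ cover $M$, and $|\sigma-\sigma_i|\le0.06\,\sigma_i$ on $6\kappa B_i$. Property (i) follows from the Lipschitz bound and \eqref{e-vd}, and each $i$ has boundedly many neighbors.

Let $\varphi_i$ be given by (Cap) for $B_i$, and put $W=\sum a_j\varphi_j/\sum\varphi_j$. The denominator is at least $1$. So for $y\in B_i$ and $z\in B(y,1)$,
\[
|W(y)-W(z)|\le C\max_{j\sim i}|a_j-a_i|\sum_{j\sim i}|\varphi_j(y)-\varphi_j(z)|,
\]
which gives (ii).
\end{proof}

\section{Off-diagonal estimates in $L^2$}\label{s-dg}

From here to the end of Section \ref{s-low} we assume (c). The result of this section is a Davies--Gaffney estimate.

\begin{prop}\label{p-dg}
For all $n\ge1$ and all Borel sets $A,A'$ we have $\|\one_{A'}P^n\one_A\|\le Ce^{-c\Phi(d(A,A'),n)}$.
\end{prop}

Fix $\rho\ge1$ and put
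\[
\lambda=\rho^{-\beta},\qquad \ell=300\kappa\rho,\qquad \tau=d(\cdot,A),\qquad I(u;S)=\D(u;S)+\lambda\int_Su^2d\mu .
\]
The first lemma is a version at scale one of Eriksson-Bique's Whitney blending \cite{EB}.

\begin{lemma}\label{l-blend}
For $u\in L^2$ and $t>0$ there is $v\in L^2$ with $v=u$ on $\{\tau\ge t\}$, $v=0$ on $\{\tau<t-\ell\}$, and
\[
I(v;\{\tau\le t+1\})\le C\,I(u;\{|\tau-t|<\ell\}).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l-pu} with $\sigma=\max\{1,(t-\tau)/(100\kappa)\}$. Take $a_i=u_{B_i}$ if $\sigma_i\le\rho$, and $a_i=0$ otherwise. Put
\[
v=W+\one_{\{\tau\ge t\}}(u-W).
\]
If $\sigma_i>2\rho$, then $W=0$ on $2B_i$. In particular $v=0$ on $\{\tau<t-\ell\}$.

Let $\sigma_i\le2\rho$. We claim that $I(W;B_i)\le CI(u;6\kappa B_i)$. For $j\sim i$ we have $\mu(B_i)a_j^2\le C\int_{6B_i}u^2$. This bounds the $L^2$ term. It also bounds $\D(W;B_i)$ if some neighbor has $\sigma_j>\rho$, since then $\sigma_i\ge\rho/2$. If there is no such neighbor, (PI) on $6B_i$ gives
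\begin{equation}\label{e-aj}
\mu(B_i)\max_{j\sim i}|a_j-a_i|^2\le C\sigma_i^\beta\D(u;6\kappa B_i),
\end{equation}
and the claim follows.

If $B_i$ meets $\{\tau\ge t\}$, then $\sigma_j=1$ for all $j\sim i$. So (PI) and \eqref{e-aj} give $\int_{B_i}(u-W)^2\le C\D(u;6\kappa B_i)$. By \eqref{e-triv}, this controls the second term of $v$.

Now sum over the $B_i$ with $\sigma_i\le2\rho$ that meet $\{\tau\le t+2\}$. Their $6\kappa$-dilates lie in $\{|\tau-t|<\ell\}$ and have bounded overlap.
\end{proof}

The next lemma is an Agmon-type estimate, in which blending replaces multiplication by a weight.

\begin{lemma}\label{l-res}
If $f\in L^2$ is supported in $A$ and $u=\lambda(\lambda+I-Q)^{-1}f$, then $\|\one_{\{\tau\ge R\}}u\|\le Ce^{-cR/\rho}\|f\|$ for all $R\ge0$.
\end{lemma}

\begin{proof}
Let $S_j=\{j\ell\le\tau<(j+1)\ell\}$ and $I_j=I(u;S_j)$. Let $v_0=u$, and for $j\ge1$ let $v_j$ be given by Lemma \ref{l-blend} with $t=j\ell$. The functions $w_j=v_j-v_{j+1}$ sum to $u$. Each $w_j$ is supported in $S_{j-1}\cup S_j$, and
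\[
I(w_j;M)\le C(I_{j-1}+I_j+I_{j+1}),
\]
where $S_{-1}=\emptyset$. Write $\E_\lambda$ for the bilinear form $\E_Q+\lambda\ip\cdot\cdot$. Then
\begin{equation}\label{e-orth}
|\E_\lambda(w_i,w_j)|\le Ce^{-c|i-j|}I(w_i;M)^{1/2}I(w_j;M)^{1/2}.
\end{equation}
For $|i-j|\le2$ this follows from Lemma \ref{l-crude}(ii). Otherwise the left side equals $|\ip{Qw_i}{w_j}|$, and we use (Tail), the bound $\|w\|^2\le\rho^\beta I(w;M)$, and the boundedness of $\rho^\beta e^{-c\rho}$.

For small $\varepsilon>0$ and an integer $N$, put
\[
\alpha_j=e^{\varepsilon\min(j,N)},\qquad U=\sum\alpha_jw_j,\qquad X=\sum\alpha_j^2I_j<\infty .
\]
On $S_j^1$ we have $U-\alpha_ju=\sum_{|i-j|\le2}(\alpha_i-\alpha_j)w_i$. Summing over $j$ gives $X\le2I(U;M)+C\varepsilon^2X$. So (Ell) yields $X\le C\E_\lambda(U,U)$ for small $\varepsilon$. On the other hand,
\[
\E_\lambda(U,U)=\E_\lambda\Big(u,\sum\alpha_j^2w_j\Big)-\frac12\sum_{i,j}(\alpha_i-\alpha_j)^2\E_\lambda(w_i,w_j).
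\]
The first term equals $\lambda\ip f{\alpha_0^2w_0+\alpha_1^2w_1}$, which is at most $C(\lambda X)^{1/2}\|f\|$. By \eqref{e-orth}, the second is at most $C\varepsilon^2X$ in absolute value. Fixing $\varepsilon$ small gives $X\le C\lambda\|f\|^2$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-dg}]
Let $R=d(A,A')>0$. Let $f,g\ge0$ have norm $1$ and be supported in $A$ and $A'$. Put $F(k)=\ip{Q^kf}g\in[0,1]$. By Lemma \ref{l-res},
\[
\lambda\sum_{k\ge0}(1+\lambda)^{-k-1}F(k)\le Ce^{-c'R/\rho}
\]
for some $c'>0$. The spectrum of $Q$ lies in $[0,1]$, so $|F(k+1)-F(k)|\le1/(k+1)$. Hence $F(k)\ge F(n)/2$ for $n\le k\le n+nF(n)/2$, and
\[
\lambda nF(n)^2\le C\exp(2\lambda n-c'R/\rho).
\]
Take $a=4/c'$ and $\rho=\max\{1,(an/R)^{1/(\beta-1)}\}$. Then $\lambda n\le R/(a\rho)$ and $R/\rho\ge c\Phi(R,n)$. If $\lambda n\ge1$, we get $F(n)\le Ce^{-c\Phi(R,n)}$. If $\lambda n<1$, then $R/\rho<a$ and this bound is trivial.

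This treats even powers of $P$. For odd powers write $P^{2n+1}=Q^nP$, split the intermediate position at distance $R/2$ from $A$, and use (Tail).
\end{proof}

\section{Upper bounds}\label{s-up}

\begin{prop}\label{p-up}
The upper bound \eqref{e-up} holds.
\end{prop}

The proof combines Nash's method \cite{Na} with Grigor'yan's iteration of tail estimates \cite{G97}. Let $1\le s\le R$ and $F\in L^1\cap L^2$. Cover $B(x,R)$ by the balls $B_i$ of an $s$-net. On each of them,
\[
\int_{B_i}F^2=\Var(F;B_i)+\frac1{\mu(B_i)}\Big(\int_{B_i}F\Big)^2 .
\]
By (PI), (Ell) and \eqref{e-vd}, there is $C_1\ge2$ with
\begin{equation}\label{e-nash}
\|F\|^2\le C_1s^\beta(\|F\|^2-\|PF\|^2)+C_1\Big(\frac Rs\Big)^\nu\frac{\|F\|_1^2}{V(x,R)}+\|\one_{B(x,R)^c}F\|^2 .
\end{equation}
Put $\gamma=\nu/(2\beta)$.

\begin{lemma}\label{l-12}
There is $c_1>0$ such that the following holds. Let $R\ge8$, let $f\ge0$ be supported in $B(x,R/4)$, and put
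$\Lambda=V(x,R)^{-1/2}\|f\|_1+e^{-c_1R}\|f\|$. Then
\begin{align*}
\|P^nf\|&\le C(1+R^\beta/n)^\gamma\Lambda&&(n\ge R/2),\\
\|\one_{B(x,R)^c}P^nf\|&\le Ce^{-c\Phi(R,n)}\Lambda&&(n\ge1).
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: the first $R/4$ steps.} For $j\le R$, Proposition \ref{p-dg} gives $\|\one_{B(x,R/2)^c}P^jf\|\le Ce^{-cR}\|f\|$. For small $c_1$, this proves the second bound when $n\le R$. With \eqref{e-nash} for $s=1$, it also gives
\[
\|P^{j+1}f\|^2\le(1-C_1^{-1})\|P^jf\|^2+R^\nu\frac{\|f\|_1^2}{V(x,R)}+Ce^{-2cR}\|f\|^2 .
\]
Iterate this $m=\lfloor R/4\rfloor$ times, and put $v=\one_{B(x,R/2)}P^mf$. For small $c_1$,
\begin{equation}\label{e-v}
\|v\|\le CR^{\nu/2}\Lambda,\qquad\|P^mf-v\|\le Ce^{-c_1R}\Lambda .
\end{equation}
Since $\Phi(R,n)\le R$, it suffices to prove the two bounds for $v_k=P^kv$ and all $k\ge1$. Let $N=\lfloor\delta R^\beta\rfloor$, with $\delta\le1/2$ to be chosen, and set
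\[
X=\max_{0\le k\le N}\big((k+1)/R^\beta\big)^\gamma\|v_k\| .
\]

\emph{Step 2: tails.} We claim that, with constants independent of $\delta$,
\begin{equation}\label{e-tail}
\|\one_{B(x,R)^c}v_k\|\le Ce^{-c\Phi(R,k)}X\qquad(1\le k\le N).
\end{equation}
Let
\[
k_j=\lfloor k2^{-j}\rfloor,\qquad R_j=\tfrac34R+\tfrac14R\,2^{-j/(2\beta)},\qquad t_j=\|\one_{B(x,R_j)^c}v_{k_j}\|.
\]
Let $J$ be the first index with $k_J\le R$. By Proposition \ref{p-dg}, $t_J\le Ce^{-cR}\|v\|\le Ce^{-cR/2}X$.

For $j<J$, split $v_{k_{j+1}}$ along $B(x,R_{j+1})$ and apply Proposition \ref{p-dg}. Since $k2^{-j}>R$, we have
\[
\Phi(R_j-R_{j+1},k_j-k_{j+1})\ge c\,2^{j/(2\beta-2)}\Phi(R,k).
\]
Therefore
\[
t_j\le t_{j+1}+C\exp\big(-c\,2^{j/(2\beta-2)}\Phi(R,k)\big)\,(2^{j+1}R^\beta/k)^\gamma X .
\]
Here $R^\beta/k=\Phi(R,k)^{\beta-1}\ge1$, so summation over $j$ proves \eqref{e-tail}. Note that $\Phi(R,k)\ge\delta^{-1/\beta}$ whenever $1\le k\le N$.

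\emph{Step 3: $X\le C\Lambda$.} Let $k$ attain the maximum that defines $X$, and let $\varepsilon\in(0,1)$. If $k<1/\varepsilon$, then \eqref{e-v} gives $X\le C_\varepsilon\Lambda$. Otherwise choose $j\in[k/2,k]$ with
\[
\|v_j\|^2-\|v_{j+1}\|^2\le(2/k)\|v_{\lceil k/2\rceil}\|^2 .
\]
Apply \eqref{e-nash} to $v_j$ with $s^\beta=\varepsilon k$, use $\|v_k\|\le\|v_j\|$ and \eqref{e-tail}, and multiply by $((k+1)/R^\beta)^{2\gamma}\le1$. This gives
\[
X^2\le C\varepsilon X^2+C_\varepsilon\Lambda^2+C\exp(-c\delta^{-1/\beta})X^2 .
\]
Fixing $\varepsilon$ and $\delta$ small yields $X\le C\Lambda$. This proves both bounds for $k\le N$. For $k>N$ they follow from $\|v_k\|\le\|v_N\|\le C\Lambda$ and $\Phi(R,k)\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-up}]
If $d\ge24r$ and $n<d$, Proposition \ref{p-dg} bounds $\ip{P^nf}g$ by the error term. The same is trivially true if $d<24r$ and $n$ is bounded.

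In the remaining cases put $R=\max(8r,d/3)$, so that $\lfloor n/2\rfloor\ge R/2$. Let $\Lambda_f,\Lambda_g$ be the quantities of Lemma \ref{l-12} for the centers $x,y$. Write
\[
\ip{P^nf}g=\ip{P^{\lfloor n/2\rfloor}f}{P^{\lceil n/2\rceil}g}.
\]
If $d<24r$, this is at most $C\Lambda_f\Lambda_g$. If $d\ge24r$, the balls $B(x,R)$ and $B(y,R)$ are disjoint, so at each point one of the two factors is a tail. In both cases the lemma gives
$\ip{P^nf}g\le Ce^{-c\Phi(d,n)}\Lambda_f\Lambda_g$.
Finally, $\|f\|_1\le V(x,R)^{1/2}\|f\|$, and likewise for $g$. Hence
\[
\Lambda_f\Lambda_g\le C\|f\|_1\|g\|_1/V(x,R)+Ce^{-c_1R}\|f\|\|g\| . \qedhere
\]
\end{proof}

\begin{corollary}\label{c-conf}
There is $K_0$ such that the following holds. If $R\ge2$ and $f$ is a probability density on $B(x,R)$ with $\|f\|^2\le e^{c_1R}/V(x,R)$, then
\begin{align*}
\|P^nf\|^2&\le C(R^\beta/n)^{2\gamma}/V(x,R)&&(2R\le n\le R^\beta),\\
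\textstyle\int_{B(x,K_0R)}P^nf\,d\mu&\ge3/4&&(0\le n\le R^\beta).
\end{align*}
\end{corollary}

\begin{proof}
For every radius $R'\ge4R$, the quantity $\Lambda$ of Lemma \ref{l-12} is at most $CV(x,R')^{-1/2}$. Taking $R'=4R$ gives the first bound. Now take $R'=2^jK_0R$, so that $\Phi(R',n)\ge2^jK_0$. By Cauchy--Schwarz, the mass in $B(x,2R')\setminus B(x,R')$ is at most $C\exp(-c2^jK_0)$. Sum over $j\ge0$ and take $K_0$ large.
\end{proof}

\section{Expansion of positivity}\label{s-pos}

Put $L=\kappa+1$. A subset of a ball $B$ is \emph{$\delta$-large} if its measure is at least $\delta\mu(B)$. We say that a kernel $T$ has property (L) if for each $\delta>0$ there are $c_\delta,r_\delta>0$ such that
\[
\E_T(f;4LB)\ge c_\delta\,\mu(B)r^{-\beta}
\]
whenever $B=B(x,r)$, $r\ge r_\delta$, and both $\{f\le0\}$ and $\{f\ge1\}$ are $\delta$-large in $B$.

Let $T_0$ be the ball walk that jumps with density $\one_{\{d(y,z)\le1\}}/(V(y,1)+V(z,1))$ and otherwise stays put. Then $\E_{T_0}\asymp\D$ and $\E_{T_0}(f;S^1)\ge c\D(f;S)$. So (PI) shows that $T_0$ has property (L).

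\begin{prop}\label{p-loc}
The kernel $Q$ has property {\rm(L)}.
\end{prop}

This plays the role of Le Jan's principle \cite{LJ} that a global comparison of local Dirichlet forms localizes. No chain rule is available here. Instead we show that a function taking essentially two values has large energy, in the spirit of De Giorgi \cite{DG}. We first record a form of Moser's logarithmic estimate \cite{Mo}.

\begin{lemma}\label{l-log}
Let $T\in\{T_0,Q\}$ have property {\rm(L)}. Let $B=B(x,r)$ with $r\ge r_\delta\vee1$, and let $0\le w\in L^2$ satisfy $Tw\le(1+\lambda)w$ with $\lambda>0$. If $\{w\ge1\}$ is $\delta$-large in $B$, then
\[
\big\{w<\exp\big(-C_\delta\sqrt{1+\lambda r^\beta}\big)\big\}
\]
is not $\delta$-large in $B$.
\end{lemma}

\begin{proof}
Let $t>1$ and $h=w+e^{-t}$, so that $Th\le(1+\lambda)h$. Let $\varphi$ be given by (Cap) for $4LB$. Test this inequality against $\varphi^2/h$, using the identity
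\[
(h_y-h_z)\Big(\frac{\varphi_y^2}{h_y}-\frac{\varphi_z^2}{h_z}\Big)=(\varphi_y-\varphi_z)^2-\Big(\varphi_y\sqrt{h_z/h_y}-\varphi_z\sqrt{h_y/h_z}\Big)^2 .
\]
Since $|s^{1/2}-s^{-1/2}|\ge|\log s|$, we obtain
\[
\E_T(\log h;4LB)\le\E_T(\varphi)+\lambda\|\varphi\|^2\le C(1+\lambda r^\beta)\mu(B)r^{-\beta}.
\]
If $\{w<e^{-t}\}$ is $\delta$-large, apply (L) to $-\log h/(t-\log2)$. This gives $c_\delta(t-\log2)^2\le C(1+\lambda r^\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-loc}]
Let $f$ be as in (L) and write $V=\mu(B)$. Suppose that $\E_Q(f;4LB)\le N^{-2}Vr^{-\beta}$. We derive a contradiction when the integer $N$, and then $r$, are large in terms of $\delta$.

\emph{Step 1: a function that is nearly an indicator.} Choose $0\le p<N$ such that $LB\cap\{p<Nf<p+1\}$ has measure at most $\mu(LB)/N$. Let $\varphi$ be given by (Cap) for $LB$, and put
\[
F=\varphi\min\{1,(Nf-p)_+\},\qquad\chi=\one_{\{F=1\}} .
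\]
Then $\int_{LB}(F-\chi)^2\le CV/N$ and $\Var(\chi;B)\ge\delta V/4$. By (Ell) and Lemma \ref{l-crude}(ii),(iii),
\begin{equation}\label{e-F}
\D(F)\le C\big[\E_Q(\varphi)+N^2\E_Q(f;4LB)+J_Q(2LB\times(4LB)^c)\big]\le CVr^{-\beta},
\end{equation}
with $C$ independent of $N$.

\emph{Step 2: the interface is large at each scale.} Let $1\le s\le r/7$. Apply Lemma \ref{l-pu} with $\sigma\equiv s$. Take $a_i=1$ if $\chi_{B_i}\ge1/2$, and $a_i=0$ otherwise. Call $i$ \emph{mixed} if $B_i$ meets $\kappa B$ and $a_j\ne a_i$ for some $j\sim i$. Let $Y_s$ be the sum of $\mu(B_i)$ over the mixed $i$.

Then $\D(W;\kappa B)\le CY_ss^{-\beta}$. If $B_i$ meets $B$ and $i$ is not mixed, then $W=a_i$ on $B_i$, and
\[
\int_{B_i}(\chi-a_i)^2\le2\Var(\chi;B_i)\le4\Var(F;B_i)+4\int_{B_i}(F-\chi)^2 .
\]
Summing, and using (PI) and \eqref{e-F}, we get
\[
\frac{\delta V}4\le2\Var(W;B)+2\int_B(\chi-W)^2\le C\Big(\frac rs\Big)^\beta Y_s+C\Big(\frac sr\Big)^\beta V+\frac{CV}N .
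\]
So there is $\varepsilon_\delta\le1/7$ such that, for large $N$,
\begin{equation}\label{e-Y}
Y_ss^{-\beta}\ge c\,\delta Vr^{-\beta}\qquad(1\le s\le\varepsilon_\delta r).
\end{equation}

\emph{Step 3: each scale costs energy.} Let $\lambda=s^{-\beta}$ and $g_s=\lambda(\lambda+I-T_0)^{-1}F$. Then $g_s\ge0$ and $T_0g_s\le(1+\lambda)g_s$. For mixed $i$, both $\{\chi=0\}$ and $\{\chi=1\}$ are $2\delta_0$-large in $6B_i$, where $\delta_0>0$ depends only on (VD). We claim that for $s\ge s_0$, a constant,
\[
\int_{6B_i}(g_s-\chi)^2\ge c\mu(B_i).
\]
This is clear if $\{g_s<1/2,\ \chi=1\}$ is $\delta_0$-large. Otherwise $\{2g_s\ge1\}$ is $\delta_0$-large. Lemma \ref{l-log} for $T_0$ then gives $g_s\ge c$ on a $\delta_0$-large part of $\{\chi=0\}$, and the claim follows again.

The balls $6B_i$ with $i$ mixed lie in $LB$ and have bounded overlap. Hence
\begin{equation}\label{e-g}
Y_s\le C\|g_s-F\|^2+CV/N .
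\end{equation}

\emph{Step 4: summing over scales.} Take $s_j=2^{-j}\varepsilon_\delta r$ and $\lambda_j=s_j^{-\beta}$ for $1\le j\le J$. For $t\ge0$ we have $\sum_j\lambda_jt^2/(\lambda_j+t)^2\le Ct$. By the spectral theorem and \eqref{e-F},
\[
\sum_j\lambda_j\|g_{s_j}-F\|^2\le C\E_{T_0}(F)\le CVr^{-\beta}.
\]
With \eqref{e-Y} and \eqref{e-g}, this gives
\[
J\delta\le C+C(2^J/\varepsilon_\delta)^\beta/N,
\]
provided $s_J\ge s_0$. Choosing $J$, then $N$, then $r$ large gives the contradiction.
\end{proof}

\section{Lower bounds}\label{s-low}

\begin{prop}\label{p-low}
The lower bound \eqref{e-low} holds.
\end{prop}

\subsection{Near diagonal lower bound}

\begin{lemma}\label{l-nl}
There are $c_0,n_*>0$ such that the following holds. Let $n\ge n_*$ and $r=n^{1/\beta}$. If $f,g$ are probability densities on $B(x,4r)$ with $\|f\|^2,\|g\|^2\le e^{c_0r}/V(x,r)$, then $\ip{P^nf}g\ge c_0/V(x,r)$.
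\end{lemma}

\begin{proof}
Let $B=B(x,4K_0r)$ and $V=\mu(B)$. Apply Corollary \ref{c-conf} with $R=4r$. For large $n$ and $n/8\le k\le n$, it gives $\int_BP^kf\ge3/4$ and $\|P^kf\|^2\le C/V$. Since $|s|^p(1-s^2)\le2/p$ on $[-1,1]$, the spectral theorem gives
\[
\|P^{k+2}f-P^kf\|\le Cn^{-1}V^{-1/2}\qquad(k\ge n/4).
\]

Let $k_0=\lfloor n/2\rfloor$, $J=\lfloor\varepsilon n\rfloor$ and $f_*=\min_{0\le j\le J}P^{k_0+2j}f$. Summing the last bound over $J$ increments gives $\int_Bf_*\ge3/4-C\varepsilon$. Fix $\varepsilon\le1/8$ so that this is at least $1/2$. As $\|f_*\|^2\le C/V$, Cauchy--Schwarz shows that
\[
A_f=B\cap\{f_*\ge1/(4V)\}
\]
is $\delta$-large in $B$, for a constant $\delta>0$. Define $A_g$ in the same way, with $k_1=n-k_0-2J\ge n/4$ in place of $k_0$. Put $F=P^{k_0}f$. For $0\le j\le J$,
\begin{equation}\label{e-any}
\ip{P^nf}g=\ip{Q^jF}{P^{k_1+2(J-j)}g}\ge\frac1{4V}\int_{A_g}Q^jF .
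\end{equation}

Let $\lambda=\Theta/n\le1$, with $\Theta$ a large constant, and put
\[
w=\lambda\sum_{j\ge0}(1+\lambda)^{-j-1}Q^jF .
\]
The weights sum to $1$, and those with $j>J$ sum to at most $e^{-\varepsilon\Theta/2}\le1/2$. So $w\ge1/(8V)$ on $A_f$. Also $Qw\le(1+\lambda)w$.

By Proposition \ref{p-loc} and Lemma \ref{l-log}, applied with $\delta/2$, we have $w\ge e^{-C\sqrt\Theta}/(8V)$ on at least half of $A_g$. Each $Q^jF$ has integral $1$, so
\[
\max_{j\le J}\int_{A_g}Q^jF\ge\frac\delta{16}e^{-C\sqrt\Theta}-e^{-\varepsilon\Theta/2}.
\]
Fix $\Theta$ so that the right side is positive, and apply \eqref{e-any}.
\end{proof}

\subsection{Off-diagonal lower bounds}

\begin{proof}[Proof of Proposition \ref{p-low}]
Normalize $\|f\|_1=\|g\|_1=1$ and put $R=r+d$. Let $\varepsilon>0$ be a small constant, chosen below. By \eqref{e-vd},
\[
\|f\|\|g\|\ge(V(x,r)V(y,r))^{-1/2}\ge c(1+d)^{-\nu/2}/V(x,r).
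\]
So, for suitable constants, the right side of \eqref{e-low} is non-positive in each of the following cases:
\begin{itemize}
\item $d>\varepsilon n$, since then $\Phi(d,n)\ge c_\varepsilon R$;
\item $d\le\varepsilon n$ and $n$ is bounded;
\item $\|f\|^2>e^{c_1R/2}/V(x,r)$ or $\|g\|^2>e^{c_1R/2}/V(y,r)$.
\end{itemize}
Exclude these cases. Corollary \ref{c-conf} then applies to $f$ and $g$ at time $m=\lfloor n/8\rfloor\ge2R$.

Some ball $B(x',r)$ with $x'\in B(x,K_0R)$ carries mass at least $c(r/R)^\nu$ of $P^mf$. The normalized restriction $f'$ of $P^mf$ to this ball satisfies $\|f'\|^2\le Cn^C/V(x',r)$. Define $y'$ and $g'$ likewise. Then $d(x',y')\le CR$.

Let $n_1=\lfloor n/4\rfloor$, $N=\lceil\Theta(1+\Phi(d,n))\rceil$ and $\rho=(n/(8N))^{1/\beta}$. Since $(R/r)^\beta\le C(1+\Phi(d,n))^{\beta-1}$, we have $R/\rho\le CN\Theta^{-(\beta-1)/\beta}$. Fix $\Theta$ large. Then take $\varepsilon$ small and $n$ large, so that $\rho$ exceeds a large constant. The chain lemma gives points $x'=z_0,\dots,z_N=y'$ with $d(z_{i-1},z_i)\le\rho$. Put $B_i=B(z_i,\rho)$, and write
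\[
n-2m-2n_1=k_1+\dots+k_N,\qquad\rho^\beta\le k_i\le16\rho^\beta .
\]

Apply Lemma \ref{l-nl} at time $n_1$ to $f'$ and the uniform density on any $\frac12$-large subset of $B_0$. It shows that $P^{n_1}f'\ge c/V(x',r)$ on at least half of $B_0$.

Similarly, apply it at time $k_i$ to uniform densities on $\frac12$-large subsets of $B_{i-1}$ and $B_i$. It shows that if $h\ge0$ is at least $\theta$ on half of $B_{i-1}$, then $P^{k_i}h\ge c\theta$ on half of $B_i$.

Hence $P^{n-2m-n_1}f'\ge c^{N+1}/V(x',r)$ on half of $B_N$. A last application of the lemma, with $g'$, gives
\[
\ip{P^nf}g\ge c\Big(\frac rR\Big)^{2\nu}\frac{c^{N}}{V(x',r)}\,\frac{\mu(B_N)}{V(y',r)}\ge\frac{ce^{-CN}}{V(x,r)} .
\]
The last step uses \eqref{e-vd} and the fact that $R/r$ and $r/\rho$ are at most $CN$.
\end{proof}

Propositions \ref{p-up} and \ref{p-low} prove that (c) implies (b).

\section{Parabolic Harnack inequality}\label{s-phi}

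In this section $B=B(x,Kr)$, $B'=B(x,r/2)$, $V=V(x,r)$ and $P_B=\one_BP\one_B$.

\subsection{Heat kernel estimates imply the Harnack inequality}

\begin{prop}\label{p-ba}
Condition {\rm(b)} implies {\rm(a)}.
\end{prop}

\begin{proof}
\emph{Volume doubling.} Let $r=n^{1/\beta}$ be large and $d(x,y)\le3r$. Write $V_x=V(x,r)$ and $f_x=\one_{B(x,r)}$. By \eqref{e-low},
\[
V_x\ge\ip{P^nf_x}{f_y}\ge cV_y-Ce^{-cr}(V_xV_y)^{1/2}.
\]
So $V_y\le CV_x$, and by symmetry $V_y\asymp V_x$. It follows that $\ip{P^nf_x}{f_y}\ge cV_x$. Integrating over $y\in B(x,2r)$ gives
\[
cV_xV(x,2r)\le V_x\sup_{z\in B(x,3r)}V_z\le CV_x^2 .
\]
This is doubling for large radii of the form $n^{1/\beta}$. Monotonicity and the standing assumption give (VD).

\emph{Upper bounds for general supports.} Cut $f$ and $g$ into pieces carried by unit balls centered on $1$-nets of their supports. Apply \eqref{e-up} to each pair of pieces, and sum the errors by Schur's test. For $k=1$ this proves (Tail).

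Now let $k\le4r^\beta$. Let $g\ge0$ be supported in $B(x,r)$, and let $f\ge0$ be supported at distance at least $\rho$ from the support of $g$. If $\rho\ge r/4$ or $k\ge r^\beta/2$, the same summation gives
\begin{equation}\label{e-G}
\ip{P^kf}g\le CV^{-1}e^{-c\rho/r}\|f\|_1\|g\|_1+Ce^{-cr}\|f\|\|g\| .
\end{equation}
Indeed, $V(z,k^{1/\beta})^{-1}\le C(1+\Phi(\rho,k))^\nu V^{-1}$ for $z\in B(x,r)$, and $\Phi(\rho,k)\ge\rho/(4r)-1$.

\emph{The killed chain.} Let $f,g\ge0$ be supported in $B(x,r)$, and let $r^\beta\le n\le4r^\beta$. Then
\[
P^nf-P_B^nf=\sum_{j=1}^nP^{n-j}e_j,\qquad e_j=\one_{B^c}PP_B^{j-1}f .
\]
Here $\sum\|e_j\|_1\le\|f\|_1$ and $\|e_j\|\le\|f\|$. Use \eqref{e-low} for $P^n$, and \eqref{e-G} with $\rho=(K-1)r$ for the sum. For $K$ fixed large, we obtain
\begin{equation}\label{e-kill}
\ip{P_B^nf}g\ge cV^{-1}\|f\|_1\|g\|_1-Ce^{-cr}\|f\|\|g\| .
\end{equation}

\emph{Balayage.} We follow Fabes--Stroock \cite{FS} and Delmotte \cite{De}. Let $u\ge0$ be caloric in $B$, and put $U=B(x,r)$. Define $\tilde u_0=\one_Uu_0$, and let $\tilde u_{j+1}$ equal $u_{j+1}$ on $U$ and $P_B\tilde u_j$ off $U$. By induction, $0\le\tilde u_j\le u_j$. Put
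\[
v_0=\tilde u_0,\qquad v_{j+1}=\tilde u_{j+1}-P_B\tilde u_j=\one_UP(u_j-\tilde u_j).
\]
Then $0\le v_j\le\one_Uu_j$, $v_{j+1}\le P(\one_{U^c}u_j)$, and
\[
u_k=\sum_{j\le k}P_B^{k-j}v_j\quad\text{on }U .
\]
Let $X=\max_j\|e^{-c'd(x,\cdot)}u_j\|$, with $c'$ small. Then $\|v_j\|\le e^{c'r}X$. For $j\ge1$, (Tail) summed over annuli gives $\|\one_{B(x,3r/4)}v_j\|\le Ce^{-cr}X$.

Put $m=V^{-1}\sum_{j\le r^\beta}\|v_j\|_1$, and let $k,l,f,g$ be as in (PHI). Apply \eqref{e-G} to $v_0$ and to the parts of the other $v_j$ outside $B(x,3r/4)$. Apply \eqref{e-kill} to the terms $j\le r^\beta$ of $u_l$. For small $c'$, we get
\[
\ip{u_k}f\le Cm+Ce^{-cr}\|f\|X,\qquad\ip{u_l}g\ge cm-Ce^{-cr}\|g\|X .
\]
Together these give \eqref{e-phi}.
\end{proof}

\subsection{Necessity of the conditions}

\begin{prop}\label{p-ac}
Condition {\rm(a)} implies {\rm(c)}.
\end{prop}

\begin{proof}
Write $\|u\|_x=\|e^{-cd(x,\cdot)}u\|$ for the norm in \eqref{e-phi}. By (VD), $\|1\|_x^2\le CV(x,1)$.

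Let $u\ge0$ be caloric in $B$, and suppose that $h=u_0$ vanishes on at least half of $B'$. Apply \eqref{e-phi} with $f$ proportional to $h\one_{B'}$ and $g$ uniform on $B'\cap\{h=0\}$. Multiply by $\|h\|_{L^1(B')}/\|h\|_{L^2(B')}\le\mu(B')^{1/2}$. This gives
\begin{equation}\label{e-star}
\|h\|_{L^2(B')}\le\|u_k-h\|_{L^2(B')}+C\|u_l-h\|_{L^2(B')}+Ce^{-cr}\max_j\|u_j\|_x .
\end{equation}
We take $r$ large and $k,l$ even.

\emph{Proof of {\rm(Ell)}.} Let $f\in L^2$ and $\Gamma_j(y)=\int(f(y)-f(z))^2P^j(y,dz)$. By the spectral theorem, $\int\Gamma_j\le j\E_Q(f)$ for even $j$. For all $j$, $\int\Gamma_j\le2j\E_P(f)\le Cj\D(f)$.

Let $\{x_i\}$ be an $r/4$-net, and let $a_i$ be a median of $f$ on $B_i'=B(x_i,r/2)$. Apply \eqref{e-star} to $h=(f-a_i)_\pm$ and $u_j=P^jh$, noting that $|u_j-h|^2\le\Gamma_j$. Sum the squares over $i$ and use \eqref{e-triv}:
\[
\D(f)\le C\sum_i\int_{B_i'}(f-a_i)^2\le Cr^\beta\E_Q(f)+Ce^{-2cr}\Big(r^{2\beta}\D(f)+\sum_i\|f-a_i\|_{x_i}^2\Big).
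\]
For $s\ge r$, Lemma \ref{l-crude}(i) gives $\int_{B(x_i,s)}(f-a_i)^2\le Cs^C\D(f;B(x_i,Cs))$. Summing against the exponential weight, we get $\sum_i\|f-a_i\|_{x_i}^2\le Cr^C\D(f)$. Since $\D(f)<\infty$, fixing $r$ large proves (Ell).

\emph{Proof of {\rm(PI)}.} Bounded radii are covered by Lemma \ref{l-crude}(i). For large $r$, let $a$ be a median of $\bar f$ on $B'$, and let $h=(\bar f-a)_\pm\one_{2B}$. Write $Z=\D(f;C'B)$, with $C'$ a large constant. By Lemma \ref{l-crude} and \eqref{e-triv},
\[
\E_P(h;2B)\le CZ,\qquad V\|h\|_\infty^2\le Cr^CZ .
\]
Let $u_0=h$, and let $u_{j+1}$ equal $Pu_j$ on $B$ and $h$ off $B$. Then $0\le u_j\le\|h\|_\infty$, and
\[
w:=u_j-h=-S\xi,\qquad S=\sum_{i<j}P_B^i,\qquad\xi=\one_B(h-Ph).
\]
For $\psi$ supported in $B$, split $\ip\xi\psi=\E_P(h,\psi)$ into pairs of points inside $2B$ and the remaining pairs. By Lemma \ref{l-crude}(iii),
\[
|\ip\xi\psi|\le CZ^{1/2}\big(\E_P(\psi)^{1/2}+e^{-cr}\|\psi\|\big).
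\]
Take $\psi=Sw$. The spectral theorem for $P_B$ gives $\E_P(\psi)\le2j\|w\|^2$ and $\|\psi\|\le j\|w\|$. Hence
\[
\|w\|^2=-\ip\xi\psi\le C(r^\beta Z)^{1/2}\|w\|\qquad(j\le4r^\beta).
\]
Now \eqref{e-star} gives $\Var(\bar f;B')\le Cr^\beta Z$. By \eqref{e-triv}, the same bound holds for $f$.

\emph{Proof of {\rm(Cap)}.} Take $k=\lfloor r^\beta\rfloor$ and $l=\lfloor4r^\beta\rfloor$. Let $u_j=1$ for $j<k$, and $u_j=P_B^{j-k}\one_B$ for $j\ge k$. This function is caloric in $B$. Put $v=u_l$.

Let $C_H$ be the constant in \eqref{e-phi}, and let $E=B'\cap\{v<1/(2C_H)\}$. Applying \eqref{e-phi} to the uniform densities on $B'$ and on $E$ gives $\mu(E)\le Ce^{-2cr}V$. By (Ell) and the spectral theorem,
\[
\D(v)\le C(\|v\|^2-\|P_Bv\|^2)\le C\mu(B)/(l-k)\le CVr^{-\beta}.
\]
The function $\varphi=\max\{\one_{B'},\min(1,2C_Hv)\}$ equals $1$ on $B'$ and vanishes off $B$. It differs from $\min(1,2C_Hv)$ only on $E$, so $\D(\varphi)\le CVr^{-\beta}$ by \eqref{e-triv}.

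For a ball of large radius $R$, take $r=R/K$, cover the ball by boundedly many balls of radius $r/2$ centered in it, and take the maximum of the corresponding functions. For bounded $R$, use the indicator of the ball.
\end{proof}

This completes the proof of Theorem \ref{t-main}.

\section{Pointwise estimates}\label{s-point}

\begin{proof}[Proof of Theorem \ref{t-point}]
Condition (Tail) is automatic for bounded range.

\emph{{\rm(c$'$)} implies {\rm(b$'$)}.} Let $f,g$ be probability densities on $B(x,1)$ and $B(y,1)$. Then $P^mf$ is supported in $B(x,1+mh')$, and
\[
\|P^mf\|^2\le\|P^mf\|_\infty\le CH/V(x,1).
\]
The same holds for $g$. Let $r=n^{1/\beta}\ge C(m+\log H)$ and $d=d(x,y)$. Apply (HK) at time $n-2m$ to $P^mf$ and $P^mg$. The error term is at most
\[
CH(r+d)^\nu e^{-c(r+d)}/V(x,r)\le e^{-c(r+d)/2}/V(x,r).
\]
It is absorbed in the main term of \eqref{e-up}, because $\Phi(d,n)\le d$. If $d\le\varepsilon n$, then $\Phi(d,n)\le\varepsilon^{1/(\beta-1)}d$, so for small $\varepsilon$ the error is also less than half the main term of \eqref{e-low}.

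The resulting bounds on $\ip{P^nf}g$ do not depend on $f$ and $g$. They therefore bound the measure $J_{P^n}$ above and below by multiples of $\mu\otimes\mu$ on $B(x,1)\times B(y,1)$. This gives (b$'$) with the stated $n_0$.

\emph{{\rm(b$'$)} implies {\rm(a$'$)}.} Integrating the lower bound over $y\in B(x,4n^{1/\beta})$ gives (VD). For large $r$, the bound \eqref{e-G} holds without its error term: use (b$'$) for $k\ge n_0$, and note that $\ip{P^kf}g=0$ for $k<n_0$ and $\rho\ge r/4$. Hence \eqref{e-kill} also holds without error. In the balayage, $v_j$ vanishes on $B(x,3r/4)$ for $j\ge1$. The proof of Proposition \ref{p-ba} now gives $u_k\le Cm$ and $u_l\ge cm$ a.e.\ on $B'$.

\emph{{\rm(a$'$)} implies {\rm(c$'$)}.} Let $U_j=P^j\one_B$. Applying (a$'$) to the caloric function used in the proof of (Cap) shows that $U_n\ge c$ on $B'$ at some time $n\ge2r^\beta$. Now apply (a$'$) to time shifts of $U$, successively at the radii $r_i=2^{i/\beta}r$. This gives times $n_i\ge2r_i^\beta$ with $U_{n_i}\ge c^{i+1}$ on $B(x,r_i/2)$. After boundedly many steps this ball contains $2B$. Since $\int U_j=\mu(B)$, (VD) follows.

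Thus (a) holds, and Theorem \ref{t-main} gives (c). Finally, fix $r\ge r_0\vee2$ and apply (a$'$) to $u_j=P^jf$, where $0\le f\in L^1\cap L^\infty$. It gives $P^kf\le C\|f\|_1/V(x,1)$ a.e.\ on $B(x,1)$. This is the density bound with $m=k$.
\end{proof}

\section{Applications and examples}\label{s-ex}

\begin{remark}[Quasi-isometries]\label{r-qi}
Within the class of spaces of \cite{MS}, the conditions (VD), (PI) and (Cap) are invariant under quasi-isometries. For (VD) see \cite[Section 2.3]{MS}. The maps used in \cite[Section 3.2]{MS} to transfer functions change local energies by bounded factors, and the exponent $2$ of the radius plays no role there. This covers (PI). The same maps send cutoff functions to cutoff functions for comparable radii, and the covering argument at the end of Section \ref{s-phi} then gives (Cap). So for kernels satisfying \eqref{e-compat}, sub-Gaussian estimates are characterized by three quasi-isometry invariants.
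\end{remark}

\begin{example}[Metropolis chains]
Assume (VD), and suppose that
\[
P(x,dy)\ge c\one_{B(x,2)}(y)V(x,2)^{-1}\mu(dy).
\]
Then $Q$ has a similar minorant on $B(x,1)$, so (Ell) holds. Apart from (Tail), the rest of $P$ is arbitrary. It may contain a rejection atom, singular moves, or unbounded jumps.
\end{example}

\begin{example}[A purely atomic chain on $\mathbb R^2$]
Identify $\mathbb R^2$ with $\mathbb Z^2\times\mathbb T^2$. The chain holds with probability $1/2$. Otherwise it chooses uniformly among eight moves: add one of $\pm e_1,\pm e_2$ to the integer part, or apply one of the maps $(s,t)\mapsto(s\pm t,t)$, $(s,t\pm s)$ to the fractional part.

The last four maps have a spectral gap on $L^2(\mathbb T^2)$ \cite{GG}, so $\E_P$ controls the variance on each unit square. The translations control the differences of the means on adjacent squares. Laziness gives $\E_Q\ge\E_P$, and (Ell) follows. Hence (HK) and (PHI) hold with $\beta=2$, although every $P^n(x,\cdot)$ is finitely supported. They still hold when the eight moves are given arbitrary measurable symmetric probabilities in $[c,1/16]$.
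\end{example}

\begin{proof}[Proof of Proposition \ref{p-sharp}]
Let $G$ be an infinite graph of bounded degree, with edges of length $1/8$, that satisfies (VD), (PI) and (Cap) for the counting measure. For $\beta=2$ take $\mathbb Z$. For $\beta>2$ take a graph with sub-Gaussian estimates from \cite{Ba}.

Let $z_0,z_1,\dots$ be a geodesic ray in $G$. Attach a leaf $t_j$ to $z_j$ for each $j\ge1$; this defines the metric space $M$. Put $t_0=z_0$. Give weight $1$ to the edges of $G$, weight $2^{-j}$ to the pair $\{t_{j-1},t_j\}$, and weight $0$ to all other pairs. Let $\mu(x)$ be twice the total weight at $x$. The chain holds with probability $1/2$ and otherwise moves in proportion to the weights.

With $a_j=f(t_j)-f(z_j)$, we have
\[
\D(f)\asymp\sum_{\{x,y\}\text{ edge of }G}(f(x)-f(y))^2+\sum_{j\ge1}2^{-j}a_j^2,
\]
and the same comparison holds locally. So (VD), (PI) and (Cap) pass from $G$ to $M$. Since $a_0=0$, Young's convolution inequality gives
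\[
\sum2^{-j}a_j^2\le C\sum2^{-j}(a_j-a_{j-1})^2\le C\E_P(f).
\]
With laziness, this proves (Ell).

Fix a large constant $\Theta$. For large $n$, let $r=n^{1/\beta}$ and $N=\lceil\Theta r\rceil$. Along the leaves the chain has drift $1/6$ towards $t_0$. Started at $t_N$, it therefore hits $t_0$ by time $12N\le n$ with probability at least $1/2$. By Corollary \ref{c-conf} and the strong Markov property, $P^n(t_N,B(t_0,K_0r))\ge3/8$. So some $y\in B(t_0,K_0r)$ has $P^n(t_N,B(y,r))\ge c_*$, where $c_*>0$ does not depend on $\Theta$.

Take $f=\one_{\{t_N\}}/\mu(t_N)$ and $g=\one_{B(y,r)}$. Then $d=d(t_N,y)\ge(\Theta/8-K_0)r$. Whatever its constants, the main term of \eqref{e-up} is less than $c_*/2$ once $\Theta$ is large. But
\[
\|f\|\|g\|\le C2^{N/2}r^{\nu/2}\le e^{C(r+d)} .
\]
So the coefficient of $\|f\|\|g\|$ in \eqref{e-up} must be at least $e^{-C(r+d)}$.

For the last assertion, delete the leaves beyond $t_N$. The constants in (c) stay bounded, and (c$'$) holds with $m=1$ and $H\asymp2^N$. The same argument shows that the upper bound in (b$'$), with any prescribed constants, fails at time $\lfloor(N/\Theta)^\beta\rfloor$ for a suitable $\Theta$ and all large $N$.
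\end{proof}

\end{document}
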